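\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{example}{Example}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb F}}

\begin{document}
\title{A Short Proof of the Li--Qu--Wang Criterion for Permutation Polynomials $x^rh\left(x^{q-1}\right)$ over $\gf_{q^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Qu and Wang showed that, for $h(x)\in\gf_q[x]$, the polynomial $f(x)=x^rh(x^{q-1})$ permutes $\gf_{q^2}$ exactly when four conditions hold, the chief one being that an explicit rational function permutes a subset of $\gf_q$. Their proof makes two reductions by the AGW Criterion and examines injectivity on fibers. We give a self-contained proof with one reduction and no such examination. It rests on the fact that the value set of $f$ is closed under conjugation and, when $\gcd(r,q-1)=1$, under multiplication by $\gf_q^*$. The proof also shows that one of the four conditions is redundant, and it gives the number of values that $f$ omits.
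\end{abstract}

\section{Introduction}

Write $\gf_q$ for the field of order $q=p^k$, where $p$ is a prime. A \emph{permutation polynomial} (PP) of a finite field is a polynomial that acts bijectively on it. Such polynomials are used to build codes, ciphers and designs; see the survey \cite{Hou}.

A common way to recognize a PP is to pass to a smaller set by the following result of Akbary, Ghioca and Wang.

\begin{Th}[\cite{AGW}, AGW Criterion]\label{AGW}
Let $\lambda:A\to B$ and $\bar\lambda:A\to\bar B$ be surjections of finite sets with $\#B=\#\bar B$. Suppose that $f:A\to A$ and $\varphi:B\to\bar B$ satisfy $\bar\lambda\circ f=\varphi\circ\lambda$. Then $f$ is bijective exactly when $\varphi$ is bijective and $f$ is injective on every fiber of $\lambda$.
\end{Th}

Its multiplicative case is older. For quadratic extensions it reads as follows, where $\mu_{q+1}$ is the subgroup of order $q+1$ of $\gf_{q^2}^*$.

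\begin{Lemma}[\cite{PL,WQ,Zieve}]\label{mult}
For $r\ge1$ and $h(x)\in\gf_{q^2}[x]$, the polynomial $x^rh(x^{q-1})$ is a PP of $\gf_{q^2}$ exactly when $\gcd(r,q-1)=1$ and $g(x)=x^rh(x)^{q-1}$ permutes $\mu_{q+1}$.
\end{Lemma}

Li, Qu and Wang \cite{LQW} went further when $h(x)\in\gf_q[x]$. With $\tr$ the absolute trace and $\eta$ the quadratic character of $\gf_q$, put
\[
S=\begin{cases}
\{a\in\gf_q^*:\tr(1/a)=1\}&\text{for even } q,\\
\{a\in\gf_q:\eta(a^2-4)=-1\}&\text{for odd } q,
\end{cases}
\qquad\Omega=\{2,-2\}\cup S.
\]
Their main theorem, Theorem \ref{main} below, decides whether $f(x)=x^rh(x^{q-1})$ is a PP of $\gf_{q^2}$ in terms of a rational function $R$ on $\Omega$. They used it to construct many PPs and to account for most of the permutation trinomials of this shape then known in even characteristic. Their proof, the only one we know of, goes from $\gf_{q^2}$ to $\mu_{q+1}$ by Lemma \ref{mult}, and from $\mu_{q+1}$ to $\Omega$ by Theorem \ref{AGW}.

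The proof given here uses neither result. It works with the single square
\begin{equation}\label{square}
\vcenter{\xymatrix{
\gf_{q^2}^*\ar[rr]^{f}\ar[d]_{\lambda}&&\gf_{q^2}^*\ar[d]^{\lambda}\\
\Omega\ar[rr]^{R}&&\Omega}}
\qquad\quad\lambda(z)=z^{q-1}+z^{1-q},
\end{equation}
and asks whether $f$ is onto. The symmetries $z\mapsto z^q$ and $z\mapsto cz$, $c\in\gf_q^*$, sweep out the fibers of $\lambda$ and preserve the value set of $f$. So the value set is a union of fibers, and $f$ is onto exactly when $R$ is. For the scalar symmetries alone, this is how Zieve proves Lemma \ref{mult} in \cite[Lemma 2.2]{ZieveRedei}. Our observation is that including conjugation makes the same argument yield the whole theorem.

Section II contains the complete proof. Section III counts the omitted values. Section IV compares the proof with earlier ones, and Section V concludes.

\section{A short proof of the criterion}

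Fix an integer $r\ge1$ and $h(x)\in\gf_q[x]$. Let $P_a(X)=X^2-aX+1$, and define $h_1,h_2\in\gf_q[a]$ by
\[
h(X)\equiv h_1(a)X+h_2(a)\pmod{P_a(X)}.
\]
These are the polynomials obtained in \cite{LQW} by repeatedly replacing $X^2$ with $aX-1$. For every integer $e$, let $D_e$ be the Dickson polynomial, given by $D_e(x+x^{-1})=x^e+x^{-e}$. Set
\[
R(a)=\frac{h_1(a)^2D_{r-2}(a)+2h_1(a)h_2(a)D_{r-1}(a)+h_2(a)^2D_r(a)}{h_1(a)^2+a\,h_1(a)h_2(a)+h_2(a)^2}.
\]

For $z\in\gf_{q^2}^*$ we always write $x=z^{q-1}$. As $\gf_{q^2}^*$ is cyclic, $z\mapsto x$ is a homomorphism onto $\mu_{q+1}$ with kernel $\gf_q^*$. In particular $x^q=x^{-1}$, and $\lambda(z)=x+x^{-1}$ lies in $\gf_q$.

\begin{Lemma}\label{fibers}
The map $\lambda$ sends $\gf_{q^2}^*$ onto $\Omega$, and the fiber containing $z$ is $z\gf_q^*\cup z^q\gf_q^*$.
\end{Lemma}

\begin{proof}
The equation $\lambda(w)=a$ says that $w^{q-1}$ is a root of $P_a$. For $a=\lambda(z)$ the roots are $x=z^{q-1}$ and $x^{-1}=(z^q)^{q-1}$. This gives the fiber.

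Next, $S$ is the set of $a\in\gf_q$ for which $P_a$ has no root in $\gf_q$. For odd $q$ this is the discriminant test. For even $q$, we have $P_0(1)=0$, and $P_a(aY)=a^2(Y^2+Y+a^{-2})$ if $a\ne0$. Here $\tr(a^{-2})=\tr(1/a)$, and the two-to-one map $y\mapsto y^2+y$ sends $\gf_q$ onto the $q/2$ elements of trace $0$.

Thus $\lambda(z)\in S$ unless $x\in\gf_q\cap\mu_{q+1}=\{1,-1\}$, and $x=\pm1$ gives the values $\pm2$. Conversely, for $a\in S$ the roots of $P_a$ are conjugates $y,y^q\in\gf_{q^2}$ with product $1$. So $y\in\mu_{q+1}$, and $a=y+y^{-1}$ is a value of $\lambda$.
\end{proof}

\begin{Th}[Li, Qu and Wang \cite{LQW}]\label{main}
For every prime power $q$, every $r\ge1$ and every $h(x)\in\gf_q[x]$, the polynomial $f(x)=x^rh(x^{q-1})$ is a PP of $\gf_{q^2}$ if and only if
\begin{enumerate}[(i)]
\item $r$ is coprime to $q-1$;
\item for $\epsilon=\pm1$, the function $g(x)=x^rh(x)^{q-1}$ on $\mu_{q+1}$ takes the value $\epsilon$ at $x=\epsilon$ and nowhere else;
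\item $h$ has no root in $\mu_{q+1}$; and
\item $R$ is a permutation of $\Omega$.
\end{enumerate}
\end{Th}

\begin{proof}
For $z\in\gf_{q^2}^*$ and $c\in\gf_q^*$, the shape of $f$ and the fact that its coefficients lie in $\gf_q$ give
\begin{equation}\label{sym}
f(cz)=c^rf(z),\qquad f(z^q)=f(z)^q,\qquad f(z)^{q-1}=g(x).
\end{equation}
If (i) fails, then $c^r=1$ for some $c\ne1$, so $f(c)=f(1)$. If (iii) fails, then $f(z)=0=f(0)$ for some $z\neq0$. We may therefore assume (i) and (iii). Then $V=f(\gf_{q^2}^*)$ lies in $\gf_{q^2}^*$, and $f$ is a PP exactly when $V=\gf_{q^2}^*$.

\emph{(1) The square \eqref{square} commutes.}
Let $a=\lambda(z)$ and abbreviate $h_i(a)$ to $h_i$. Put $u=h(x)=h_1x+h_2\ne0$ and $v=u^q=h_1x^{-1}+h_2$. Then $f(z)^{q-1}=x^rv/u$, so
\[
\lambda(f(z))=\frac{x^rv^2+x^{-r}u^2}{uv}=R(a).
\]
Indeed, $uv=h_1^2+ah_1h_2+h_2^2$ and $x^rv^2=h_1^2x^{r-2}+2h_1h_2x^{r-1}+h_2^2x^r$, while $x^{-r}u^2$ is the latter expression with $x^{-1}$ in place of $x$.

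\emph{(2) $f$ is a PP if and only if (iv) holds.}
By (i), $c^r$ runs through $\gf_q^*$ as $c$ does. So by \eqref{sym}, $V$ is closed under multiplication by $\gf_q^*$ and under $q$-th powers. By Lemma \ref{fibers} it is a union of fibers of $\lambda$, and by step (1) we have $\lambda(V)=R(\Omega)$. Hence
\begin{equation}\label{values}
V=\lambda^{-1}\bigl(R(\Omega)\bigr).
\end{equation}
Since $\lambda$ has image $\Omega$, it follows that $V=\gf_{q^2}^*$ exactly when $R(\Omega)=\Omega$.

\emph{(3) A PP satisfies (ii).}
By (i), $r$ is odd if $q$ is odd, so $\epsilon^r=\epsilon$. If $f$ is a PP, then \eqref{sym} gives
\[
g(x)=\epsilon\iff f(z^q)=f(\epsilon z)\iff z^q=\epsilon z\iff x=\epsilon.\qedhere
\]
\end{proof}

\begin{Rem}\label{redundant}
Steps (1) and (2) do not use (ii). So (ii) follows from the other three conditions, and Theorem \ref{main} remains true when it is deleted.
\end{Rem}

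\section{The number of omitted values}

Eq. \eqref{values} describes the value set whether or not $f$ is a PP. It gives a quantitative form of the criterion.

\begin{Cor}\label{count}
Under conditions (i) and (iii) of Theorem \ref{main}, the function $R$ fixes $2$ and $-2$, and
\[
\#f(\gf_{q^2})=q^2-2(q-1)\cdot\#\bigl(S\setminus R(S)\bigr).
\]
In particular, $f$ is then a PP of $\gf_{q^2}$ if and only if $R$ permutes $S$.
\end{Cor}

\begin{proof}
For $\epsilon=\pm1$, the fiber $\lambda^{-1}(2\epsilon)$ consists of the $z\ne0$ with $z^q=\epsilon z$. For such $z$ we have $f(z)^q=f(\epsilon z)=\epsilon f(z)$, so $R(2\epsilon)=2\epsilon$. Therefore $\Omega\setminus R(\Omega)=S\setminus R(S)$, and by \eqref{values} the omitted values form the fibers over this set. For $a\in S$, the polynomial $P_a$ has two distinct roots in $\mu_{q+1}$, so $\lambda^{-1}(a)$ has $2(q-1)$ elements.
\end{proof}

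\begin{example}\label{cube}
Take $q=5$, $r=3$ and $h=1$. Then $S=\{1,-1\}$ and $R(a)=a^3-3a$, so $R(\pm1)=\mp2$. Corollary \ref{count} gives $25-8\cdot2=9$ values, namely $0$ and the eight nonzero cubes of $\gf_{25}$.
\end{example}

\section{Comparison with known proofs}

The description of $S$ through $P_a$ and the identity $g(x)+g(x)^q=R(x+x^{-1})$ behind step (1) are both taken from \cite{LQW}. They identify the objects named in the statement, and we have reproved them to keep the argument self-contained. The two proofs differ in how the equivalence is then obtained, as TABLE \ref{tab} shows.

\begin{table}[htp]
\centering
\caption{The two proofs of Theorem \ref{main}}\label{tab}
\begin{tabular}{lll}
\hline\hline
&Proof in \cite{LQW}&Section II\\
\hline
Permutation criteria quoted&Theorem \ref{AGW} and Lemma \ref{mult}&none\\
Reductions&two&one\\
Verification of commutativity&$x=1$, $x=-1$ and $x\ne\pm1$ separately&one identity\\
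Collisions inside a fiber&analyzed, then excluded by (ii)&not considered\\
Conditions used for sufficiency&(i), (ii), (iii), (iv)&(i), (iii), (iv)\\
\hline\hline
\end{tabular}
\end{table}

The reason for the saving is the following. The AGW Criterion requires injectivity on each fiber, and its many-to-one versions \cite[Constructions 1 and 2]{ZDZYW} likewise prescribe the multiplicity of $f$ on the fibers. Conditions (i) and (iii) do not provide this. In Example \ref{cube}, $f$ maps the eight-element fiber over $1$ to the four-element fiber over $-2$. A proof by injectivity must therefore find and exclude such collisions. On the other hand, under (i) and (iii), $f$ always maps each fiber \emph{onto} a fiber, so a proof by surjectivity has nothing to exclude. Step (2) is Zieve's argument for Lemma \ref{mult} with one more symmetry, and it replaces both that lemma and the second reduction.

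The principle that an invariant set meeting every orbit is the whole set is folklore. Step (3) also uses a familiar device, namely cancelling a PP that commutes with the Frobenius map; compare Reis and Wang \cite[Theorem 3.4]{RW}. The redundancy in Remark \ref{redundant} could in hindsight be read off from the diagram in \cite{LQW}, since $R$ fixes $\pm2$, but it is not noted there.

\section{Conclusion}

We have proved the Li--Qu--Wang criterion for all $q$, $r$ and $h(x)\in\gf_q[x]$ from the two symmetries $f(cz)=c^rf(z)$ and $f(z^q)=f(z)^q$, without quoting any permutation criterion. When $\gcd(r,q-1)=1$ and $h$ has no root in $\mu_{q+1}$, they show that the nonzero values of $f$ form the set $\lambda^{-1}(R(\Omega))$. This gives the criterion with one condition fewer, together with the exact size of the value set.

\begin{thebibliography}{9}
\bibitem{AGW} A. Akbary, D. Ghioca, Q. Wang, On constructing permutations of finite fields, \emph{Finite Fields Appl.}, 17 (2011), 51--67.
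\bibitem{Hou} X. Hou, Permutation polynomials over finite fields---A survey of recent advances, \emph{Finite Fields Appl.}, 32 (2015), 82--119.
\bibitem{LQW} K. Li, L. Qu, Q. Wang, New constructions of permutation polynomials of the form $x^rh(x^{q-1})$ over $\gf_{q^2}$, \emph{arXiv:1708.01165}, 2017.
\bibitem{PL} Y.H. Park, J.B. Lee, Permutation polynomials and group permutation polynomials, \emph{Bull. Aust. Math. Soc.}, 63 (2001), 67--74.
\bibitem{RW} L. Reis, Q. Wang, The dynamics of permutations on irreducible polynomials, \emph{arXiv:1809.07645}, 2018.
\bibitem{WQ} Q. Wang, Cyclotomic mapping permutation polynomials over finite fields, in: \emph{Sequences, Subsequences, and Consequences}, Lect. Notes Comput. Sci., vol. 4893, Springer, Berlin, 2007, 119--128.
\bibitem{ZDZYW} Y. Zheng, Y. Ding, M. Zhang, P. Yuan, Q. Wang, On many-to-one mappings over finite fields, \emph{IEEE Trans. Inf. Theory}, 72 (2026), 2734--2752.
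\bibitem{Zieve} M.E. Zieve, On some permutation polynomials over $\gf_q$ of the form $x^rh(x^{(q-1)/d})$, \emph{Proc. Amer. Math. Soc.}, 137 (2009), 2209--2216.
\bibitem{ZieveRedei} M.E. Zieve, Permutation polynomials on $\gf_q$ induced from R\'edei function bijections on subgroups of $\gf_q^*$, \emph{arXiv:1310.0776}, 2013.
\end{thebibliography}
\end{document}
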